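# The classification of presentable cartesian bicategories with choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cartesian bicategory has choice if each of its total relations contains a map. Relations between sets, pointed sets, vector spaces and affine spaces all have this property. We show that, for relations in locally presentable exact categories, these are essentially its only sources. The objects of any fixed support decompose into a Boolean-valued set, a Boolean-valued pointed set and an object in a slice of a spectral category. As applications, we determine the varieties in which every algebra is projective, and the monads with rank on sets whose algebras are all free.

## Introduction

Carboni and Walters [CW] proposed cartesian bicategories as a common setting for the many calculi of relations. The setting is very general. It covers relations between sets and between sheaves, linear relations, and compatible relations between the algebras of any equational theory.

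Bonchi, Seeber and Sobociński [BSS] studied the axiom of choice in this language, in the form that asks for a map below each total relation. They proved that, given enough maps, choice is exactly what allows a cartesian bicategory to be rebuilt from its maps by the $\mathsf{Span}^{\sim}$ construction. In particular, for a regular category $\mathcal C$, the constructions $\mathsf{Span}^{\sim}\mathcal C$ and $\mathsf{Rel}(\mathcal C)$ agree precisely when regular epis split. This explains what choice does, and raises the question of *which calculi of relations have it*.

There are classical answers when much more is assumed. A Grothendieck topos has choice iff it consists of the sheaves on a complete Boolean algebra [D, J]. A module category has choice iff its ring is semisimple, and the Wedderburn–Artin theorem lists those rings. The Grothendieck abelian categories with choice are the spectral categories of Gabriel and Oberst [GO]. The first answer depends on the logic of a topos and the others on addition. A cartesian bicategory provides neither.

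Our first main result (Theorem 2.6) shows that choice itself produces these structures. Let $\mathcal C$ be any locally presentable exact category such that $\mathsf{Rel}(\mathcal C)$ has choice, and let $(-)^+$ denote the full subcategory of well-supported objects. Then
$$\mathcal C^+\;\simeq\;\mathsf{Sh}(B_0)^+\times \mathsf{Sh}(B_1)_*\times(\mathcal A/M)^+$$
for complete Boolean algebras $B_0,B_1$, a spectral category $\mathcal A$ and an object $M$ of $\mathcal A$. The same holds for every other support, and this condition characterises choice. We assume no distributivity, no additivity and no exactness of filtered colimits. Even for abelian categories the theorem has content: a locally presentable abelian category in which all short exact sequences split must be a Grothendieck category.

Our second main result (Theorem 7.1) is a Wedderburn–Artin theorem for arbitrary algebraic theories. Every algebra of a variety is projective iff the clone of the variety is a finite product of clones from an explicit list. This goes beyond Givant's classification of the varieties in which every algebra is free [G, KKS]. We also extend that classification to infinitary theories, where further examples appear (Theorem 7.2).

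*Structure of the paper.* Section 1 fixes the setting and Section 2 states the classification. The next three sections treat the pointed case. Section 3 derives a partial addition of maps from choice, Section 4 splits off the part where this addition is total, and Section 5 identifies the remainder with pointed sheaves. Section 6 removes the base point and completes the proof. Section 7 contains the applications, and Section 8 discusses related work.

## 1. Presentable cartesian bicategories

We work in ZFC and write $gf$ for the composite "first $f$, then $g$".

A regular category $\mathcal C$ has a cartesian bicategory $\mathsf{Rel}(\mathcal C)$, whose morphisms $X\to Y$ are the subobjects of $X\times Y$ and whose category of maps is $\mathcal C$. The cartesian bicategories of this form are the functionally complete ones [CW]. The category $\mathcal C$ is *exact* if, in addition, every equivalence relation is a kernel pair [B].

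**Definition 1.1.** A cartesian bicategory is *presentable* if it is equivalent to $\mathsf{Rel}(\mathcal C)$ for a locally presentable exact category $\mathcal C$.

**Example 1.2.** One may take for $\mathcal C$ any Grothendieck topos, any locally presentable abelian category, or the algebras of any many-sorted equational theory with a set of operations of arbitrary arities. The class is closed under finite products, slices and coslices.

A locally presentable category is complete, cocomplete and well-powered, and has a strong generating set [AR]. Each object $X$ is $\kappa$-presentable for some infinite regular cardinal $\kappa$. Every map from $X$ into a coproduct then factors through the coproduct of fewer than $\kappa$ summands. If the category is also regular, the join of a family of subobjects is the image of their coproduct.

We write $\sqcup$ and $\coprod$ for coproducts, $\iota_i$ for their injections, and $I\cdot X$ for copowers.

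**Definition 1.3.** The *support* of $X$ is the image of $X\to 1$. For a subobject $U$ of $1$, let $\mathcal C_U$ be the full subcategory of objects with support $U$. The objects of $\mathcal C^+:=\mathcal C_1$ are called *well-supported*.

In diagrammatic terms, the well-supported objects are those satisfying the bone equality of [BSS, §2]. In a one-sorted variety they are the non-empty algebras. If $\mathcal C$ is *pointed*, that is, has a zero object, then $\mathcal C^+=\mathcal C$.

## 2. Choice and standard categories

**Definition 2.1** ([BSS]). A cartesian bicategory *has choice* if for every total $R\colon X\to Y$ there is a map $f\colon X\to Y$ with $f\le R$.

**Lemma 2.2** ([BSS]). *$\mathsf{Rel}(\mathcal C)$ has choice iff every regular epi of $\mathcal C$ splits.*

*Proof.* A relation is total iff its left leg is a regular epi, and the maps it contains correspond to the sections of that leg. Every regular epi $e$ is the left leg of the relation $e^{\mathrm{op}}$. ∎

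In this situation we also say that $\mathcal C$ has choice. Since regular epis are stable under pullback, every object is then projective with respect to them.

**Example 2.3.**

- Let $B$ be a complete Boolean algebra and $\mathsf{Sh}(B)$ its topos of sheaves. We use the following standard facts [J]. A presheaf on $B$ is a sheaf iff it sends disjoint joins to products. In $\mathsf{Sh}(B)$ epis split, subobjects are complemented, and every object is a coproduct of subobjects of $1$. We identify the latter with the elements of $B$.
- The category $\mathsf{Sh}(B)_*=1/\mathsf{Sh}(B)$ of pointed sheaves has choice. Indeed, a base point is complemented, so a section can be redefined there.
- A *spectral category* is a Grothendieck abelian category $\mathcal A$ in which all short exact sequences split [GO]. Each slice $\mathcal A/M$ has choice. For vector spaces over a division ring $k$, the category $(\mathsf{Vect}_k/k)^+$ is equivalent to that of non-empty affine spaces, by taking the fibre over $1\in k$.

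**Definition 2.4.** A category is *standard* if it has the form
$$\mathcal D=\mathsf{Sh}(B_0)\times\mathsf{Sh}(B_1)_*\times\mathcal A/M,$$
where $B_0,B_1$ are complete Boolean algebras, $\mathcal A$ is spectral and $M\in\mathcal A$. Any of the factors may be trivial.

**Lemma 2.5.** *In a standard category $\mathcal D$, every mono with well-supported domain splits. Every epi of $\mathcal D^+$ splits.*

*Proof.* Choose a point $1\to X$ of the domain of the mono. In the first two factors, retract by sending the complement to this point. In the third, the point puts the mono in the form $\mathrm{id}_M\oplus m$, and $m$ splits in $\mathcal A$.

Every map of $\mathcal D^+$ is therefore a split epi followed by a split mono. If the map is epi, the split mono is invertible. ∎

We can now state the classification.

**Theorem 2.6.** *Let $\mathcal B$ be a presentable cartesian bicategory with category of maps $\mathcal C$. Then $\mathcal B$ has choice iff, for every subobject $U$ of $1$, there is a standard category $\mathcal D$ such that*
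$$\mathcal C_U\simeq\mathcal D^+.$$

The proof is completed in Section 6. The theorem describes all of $\mathcal C$ when $\mathcal C$ is pointed, and everything except the empty algebra when $\mathcal C$ is a one-sorted variety. In general it describes one support at a time, and leaves aside the maps between different supports. The supports themselves are unrestricted, since any complete lattice is a locally presentable exact category with choice.

**Example 2.7.** Neither hypothesis on $\mathcal C$ can be dropped.

- Vector spaces equipped with a subspace form a pointed, locally finitely presentable, regular category with choice. The mono $(0\subseteq k)\to(k\subseteq k)$ does not split, so this category is not standard.
- The category $\mathsf{Set}_*^{\mathrm{op}}$ is pointed, complete, cocomplete and exact, and it has choice. Its relations between finite objects form the bicategory $\mathbf{PERel}$ of [BSS]. It is not standard, because the canonical maps $X\sqcup Y\to X\times Y$ need not be mono in it (compare Corollary 3.2).

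## 3. Sums

Throughout Sections 3–5, $\mathcal P$ is a pointed, locally presentable, exact category with choice. Let $G$ be the coproduct of a strong generating set. Each generator is a retract of $G$. Hence every object is a regular quotient, and so a retract, of a copower of $G$.

We first apply this observation to a very large power of an object. The result is stated with generalised elements $a,b$.

**Lemma 3.1.** *For every object $X$ and set $I$ there is a map $h\colon X\times X^I\to X$ such that $h(a,x)=b$ whenever one coordinate of $x$ is $b$ and all the others are $a$.*

*Proof.* It suffices to treat the two projections $a,b\colon Y\to X$ of $Y=X\times X$. Let $Y$ be $\kappa$-presentable. Choose a cardinal $\mu$ at least as large as $\kappa$, $|I|$ and $|\mathrm{Hom}(Y,\kappa\cdot G)|$, and put $\lambda=(2^\mu)^+$. For $\alpha<\lambda$, let $d_\alpha\colon Y\to X^\lambda$ have coordinate $b$ at $\alpha$ and $a$ elsewhere.

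Choose $s\colon X^\lambda\to\Gamma\cdot G$ with a retraction $r$, where $|\Gamma|\ge\kappa$. By presentability,
$$s\,d_\alpha=(u_\alpha\cdot G)\,f_\alpha$$
for some injection $u_\alpha\colon\kappa\to\Gamma$ and some $f_\alpha\colon Y\to\kappa\cdot G$.

The cardinal $\lambda$ is regular, and $\nu^\kappa<\lambda$ for all $\nu<\lambda$. By the $\Delta$-system lemma [Ku, II.1.6], there are $S\subseteq\lambda$ of size $\lambda$ and $R\subseteq\Gamma$ such that the images of $u_\alpha$ and $u_{\alpha'}$ intersect exactly in $R$ for all distinct $\alpha,\alpha'\in S$. There are at most $2^\mu$ possibilities for the pair $(f_\alpha,\,u_\alpha^{-1}|_R)$. Shrinking $S$ while keeping its size, we may assume that this pair is constant on $S$.

For $\alpha,\alpha'\in S$, the equation $u_\alpha(\xi)=u_{\alpha'}(\xi')$ now forces $\xi=\xi'$. So, fixing $\beta\in S$, there is a function $v\colon\Gamma\to\Gamma$ with $vu_\alpha=u_\beta$ for all $\alpha\in S$. Put
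$$k=\mathrm{pr}_\beta\, r\,(v\cdot G)\,s\colon X^\lambda\to X.$$
For $\alpha\in S$ we get $k\,d_\alpha=\mathrm{pr}_\beta\, r\,s\,d_\beta=b$.

Identify $I$ with a subset of $S$. The required $h$ is $k$ precomposed with the map $X\times X^I\to X^\lambda$ that copies its first argument into every coordinate outside $I$. ∎

Since $\mathcal P$ is pointed, a coproduct has projections $\pi_i$, with $\pi_i\iota_i=\mathrm{id}$ and $\pi_i\iota_j=0$ for $j\neq i$.

**Corollary 3.2.**

1. *The canonical map $\langle\pi_i\rangle\colon\coprod X_i\to\prod X_i$ is a split mono.*
2. *Every object $X$ has a map $m\colon X^3\to X$ with $m(b,a,a)=b=m(a,a,b)$.*

*Proof.* For (1), take $X=\coprod_{i\in I}X_i$. The composite
$$\coprod X_i\longrightarrow\prod X_i\xrightarrow{\ \prod\iota_i\ }X^I\xrightarrow{\ h(0,-)\ }X$$
restricts to $\iota_i$ on each $X_i$, so it is the identity. For (2), take $|I|=2$ and put $m(x,y,z)=h(y,(x,z))$. ∎

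Thus a map $f\colon S\to\coprod X_i$ is determined by its *components* $f_i=\pi_if$.

**Definition 3.3.** A family $(f_i\colon S\to X_i)$ is *summable* if it is the family of components of some $f\colon S\to\coprod X_i$. If moreover all $X_i$ equal $X$, its *sum* is $\sum f_i=\nabla f$, where $\nabla$ is the codiagonal. We write $f+g$ for binary sums.

Two linear maps are always summable. Two maps of pointed sets are summable iff each element is sent to the base point by at least one of them.

**Lemma 3.4.**

1. *If $(f_i)$ is summable, then so is $(g_if_ik)$ for all composable $g_i$ and $k$. If the $g_i$ have a common codomain, then $\sum g_if_ik=[g_i]\,fk$. In particular, composition distributes over sums on both sides.*
2. *Subfamilies of summable families are summable. Inserting zeros, deleting zeros and grouping terms preserve summability and the sum.*
3. *If $f+g=f+g'$, then $g=g'$.*

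*Proof.* For (1), use the map $(\coprod g_i)fk$. For (2), compose $f$ with the appropriate projections, injections and codiagonals, and compare components.

For (3), part (1) gives $\langle f+g,f,0\rangle=\langle f,f,0\rangle+\langle g,0,0\rangle$. Hence
$$m(f+g,f,0)=m(f,f,0)+m(g,0,0)=g,$$
so $g$ is determined by $f$ and $f+g$. ∎

We will use (1) and (2) without further mention. Call a subobject $A$ of $X$ a *summand* if its inclusion is an injection of a coproduct decomposition $X=A\sqcup C$.

**Proposition 3.5.** *Every regular subobject is a summand.*

*Proof.* Let $a\colon A\to X$ be a regular mono, with $A$ being $\kappa$-presentable. Let $w_i\colon X\to W$, for $i<\kappa$, be the wide pushout of $\kappa$ copies of $a$. The map $q=[w_i]\colon\kappa\cdot X\to W$ is a regular epi, so it has a section $s$.

The map $sw_ia$ does not depend on $i$, and it factors through $J\cdot X$ for some $J\subseteq\kappa$ with $|J|<\kappa$. Fix $i\notin J$. Let $h\colon\kappa\cdot X\to X\sqcup X$ send the $i$-th copy to the first summand and all other copies to the second. Let $(f,g)$ be the components of $hsw_i$. By the choice of $i$, we have $fa=0$.

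Suppose that $u,v\colon X\to Y$ agree on $A$. Define $k\colon W\to Y$ by $kw_i=u$ and $kw_j=v$ for $j\ne i$. Then $[u,v]h=kq$, and therefore
$$uf+vg=kqsw_i=u.\tag{3.1}$$
Taking $u=v=\mathrm{id}$ gives $f+g=\mathrm{id}$, and hence $ga=a$.

Next take $u,v$ with equaliser $a$. By (3.1), $uf+vg=uf+ug$, so $vg=ug$ by cancellation. Thus $g=ar$ for some $r$, and $ra=\mathrm{id}$.

It follows that $g^2=g$, $fg=0$ and $f=f(f+g)=f^2$. Cancelling in $g=g(f+g)=gf+g$ gives $gf=0$. Split the idempotent $f$ as $cr'$ with $r'c=\mathrm{id}_C$. The pair $(r,r')=(rg,r'f)$ is summable, so it defines a map $X\to A\sqcup C$. This map is inverse to $[a,c]$, because $ar+cr'=\mathrm{id}$, $ra=\mathrm{id}$, $r'c=\mathrm{id}$, $r'a=r'fa=0$ and $rc=rgfc=0$. ∎

## 4. Linear objects

Vector spaces and pointed sets differ in whether a map can be added to itself. We use this to divide $\mathcal P$ in two.

**Definition 4.1.** An object $L$ is *linear* if $(\mathrm{id}_L,\mathrm{id}_L)$ is summable. An object $N$ is *Boolean* if every $g\colon S\to N$ with $(g,g)$ summable is zero.

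Every map from a linear object to a Boolean one is zero. Boolean objects are closed under subobjects and products. They are therefore closed under coproducts, by Corollary 3.2, and under regular quotients, by choice.

**Lemma 4.2.** *Every object is of the form $L\sqcup N$ with $L$ linear and $N$ Boolean.*

*Proof.* Let $\ell\colon L\to X$ be the pullback of the split mono $X\sqcup X\to X\times X$ along the diagonal. A map $g$ into $X$ factors through $\ell$ iff $(g,g)$ is summable. Since $\ell$ is a regular mono, Proposition 3.5 gives $X=L\sqcup N$.

The pair $(\ell,\ell)$ is summable, and composing with the projection onto $L$ shows that $L$ is linear. If $g\colon S\to N$ has $(g,g)$ summable, then $\iota_Ng$ factors through $L$, so $g=\pi_N\iota_Ng=0$. ∎

Exactness has not been used so far. It enters through the following induction principle.

**Lemma 4.3.** *Let $A$ be a subobject of $X$, with cokernel $q$. Let $\approx$ be an equivalence relation on the endomorphisms of $X$ such that*

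- *$f\approx 0$ whenever $f$ factors through $A$;*
- *$\sum f_i\approx\sum g_i$ whenever $(f_i)$ and $(g_i)$ are summable and $f_i\approx g_i$ for all $i$.*

*Then $qf=qg$ implies $f\approx g$.*

*Proof.* Call a relation $R\le X\times X$ *sound* if $f\approx g$ for every $\langle f,g\rangle\colon X\to X\times X$ that factors through $R$. The diagonal and $A\times A$ are sound, and the opposite of a sound relation is sound.

If $\langle f,g\rangle$ factors through the composite of $R$ and $R'$, projectivity of $X$ provides $k$ with $\langle f,k\rangle$ in $R$ and $\langle k,g\rangle$ in $R'$. So sound relations are closed under composition.

If $\langle f,g\rangle$ factors through $\bigvee R_i$, it lifts to $\coprod R_i$. Then $f=\sum f_i$ and $g=\sum g_i$ with $\langle f_i,g_i\rangle$ in $R_i$. So sound relations are closed under joins.

The largest sound relation is therefore an equivalence relation containing $A\times A$. By exactness it is the kernel pair of a map $q'$. This map vanishes on $A$, so it factors through $q$. Hence $qf=qg$ implies $q'f=q'g$, and so $f\approx g$. ∎

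**Proposition 4.4.** *$\mathcal P$ is equivalent to the product of its full subcategories $\mathcal P_{\mathrm{lin}}$ and $\mathcal P_{\mathrm{bool}}$ of linear and of Boolean objects.*

*Proof.* Consider a map $N\to L$ from a Boolean object to a linear one. Its image $A$ is Boolean, so every map $L\to A$ is zero. Thus Lemma 4.3 applies to $A\le L$ with equality as $\approx$. For a section $s$ of the cokernel $q$ we have $q(sq)=q$, whence $sq=\mathrm{id}$. So $q$ is mono and $A=0$.

There are thus no non-zero maps between the two kinds of object in either direction. Maps into coproducts are determined by their components, so the functor $(L,N)\mapsto L\sqcup N$ is fully faithful. It is essentially surjective by Lemma 4.2. ∎

**Proposition 4.5.** *$\mathcal P_{\mathrm{lin}}$ is a spectral category.*

*Proof.* If $L$ is linear, iterating the map $L\to L\sqcup L$ with components $(\mathrm{id},\mathrm{id})$ shows that every finite family of maps out of $L$ is summable. So $\mathcal P_{\mathrm{lin}}$ is enriched in commutative monoids. These monoids are groups, because
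$$\mathrm{id}+m(0,\mathrm{id},0)=m(\mathrm{id},0,0)+m(0,\mathrm{id},0)=m(\mathrm{id},\mathrm{id},0)=0.$$
As a factor of $\mathcal P$, the category $\mathcal P_{\mathrm{lin}}$ is complete, cocomplete and exact, and it has choice. An additive exact category is abelian, by Tierney's theorem [B]. Choice says that all its short exact sequences split.

Let $J$ be the linear part of $G$. Every linear object is a retract of a copower of $J$, which embeds in a power of $J$ by Corollary 3.2. So $J$ is a generator and an injective cogenerator.

We now use a theorem of Positselski and Šťovíček [PS1]: *a complete abelian category with an injective cogenerator $J$ has exact filtered colimits if the canonical map $I\cdot J\to J^I$ is mono for every set $I$.* Its hypothesis holds by Corollary 3.2. ∎

In an abelian category every object is linear, so we obtain the following.

**Corollary 4.6.** *A locally presentable abelian category in which all short exact sequences split is a Grothendieck category.*

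## 5. Boolean objects

We now work inside $\mathcal P_{\mathrm{bool}}$. We begin by showing that sums there behave like disjoint unions of partial functions.

**Lemma 5.1.** *The following hold in $\mathcal P_{\mathrm{bool}}$.*

1. *If $(f,g)$ is summable and $f$ is a split mono, then $g=0$.*
2. *If $\sum f_i=0$, then every $f_i$ is zero.*

*Proof.* (1) Let $g\colon S\to N$. Composing $f$ with a retraction, we obtain $\tau\colon S\to S\sqcup N$ with components $(\mathrm{id},g)$. Then $(\tau\sqcup\mathrm{id}_N)\tau$ has components $(\mathrm{id},g,g)$. So $(g,g)$ is summable and $g=0$.

(2) Let $N$ be the common codomain, and consider
$$c=[\langle\mathrm{id},0\rangle,\langle0,\mathrm{id}\rangle,\langle\mathrm{id},\mathrm{id}\rangle]\colon N\sqcup N\sqcup N\to N\times N.$$
It sends a map with components $(x,y,z)$ to $\langle x+z,y+z\rangle$. We claim that $c$ is mono.

Let $e$ be the regular epi onto the image of $c$, let $s$ be a section of $e$, and put $w=se$. Then $cw=c$.

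- The components of $w\iota_1$ satisfy $x+z=\mathrm{id}$ and $y+z=0$. The pair $(x+z,y)$ is summable, so $y=0$ by (1). Then $z=0$ and $x=\mathrm{id}$. Hence $w\iota_1=\iota_1$, and symmetrically $w\iota_2=\iota_2$.
- The components of $w\iota_3$ satisfy $x+z=\mathrm{id}=y+z$. By (1), $y=0$ and $x=0$. Hence $w\iota_3=\iota_3$.

So $se=\mathrm{id}$, which proves the claim.

If $f+g=0$, the maps with components $(f,0,0)$ and $(0,g,f)$ are both sent by $c$ to $\langle f,0\rangle$. Therefore $f=0$. The general case follows by grouping all terms but one. ∎

Write $\mathrm{Fix}(f)$ for the equaliser of an endomorphism $f$ and the identity. It is a summand by Proposition 3.5.

**Lemma 5.2.** *The following hold in $\mathcal P_{\mathrm{bool}}$.*

1. *Every summand $Z$ of $\coprod X_i$ satisfies $Z=\bigvee(Z\wedge X_i)$.*
2. *Every summable family of endomorphisms satisfies $\mathrm{Fix}(\sum f_i)=\bigvee\mathrm{Fix}(f_i)$.*

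*Proof.* (1) Write $\mathrm{id}=p+p'$, where $p$ is the idempotent projecting onto $Z$. For $j\ne i$ we have $\pi_jp\iota_i+\pi_jp'\iota_i=0$, so $\pi_jp\iota_i=0$ by Lemma 5.1(2). Thus $p\iota_i$ factors through $Z\wedge X_i$. The images of the maps $p\iota_i$ have join $Z$.

(2) On $\mathrm{Fix}(f_i)$, the map $f_i$ restricts to the inclusion, which is a split mono. By Lemma 5.1(1), all the other $f_j$ vanish there. This gives $\mathrm{Fix}(f_i)\le\mathrm{Fix}(\sum f_j)$.

Conversely, let $z\colon Z\to X$ be the inclusion of $\mathrm{Fix}(\sum f_i)$, and let $f\colon X\to\coprod X$ have components $f_i$. Since $\nabla fz=z$, the map $fz$ is a split mono. By Proposition 3.5 and (1), $Z$ is a join of subobjects $Z_i$ on which $fz$ factors through $\iota_i$. On $Z_i$ the sum reduces to $f_i$, so $Z_i\le\mathrm{Fix}(f_i)$. ∎

**Proposition 5.3.** *Every subobject of a Boolean object $X$ is a summand. The subobjects of $X$ form a complete Boolean algebra, in which disjoint joins are coproducts.*

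*Proof.* Let $A\le X$, and let $K$ be the kernel of the cokernel of $A$. Then $K$ is a summand containing $A$. A map out of $K$ that vanishes on $A$ extends to $X$, and so it vanishes on $K$. Hence the cokernel of $A\le K$ is zero.

For endomorphisms of $K$, define
$$f\approx g\quad\text{iff}\quad A\vee\mathrm{Fix}(f)=A\vee\mathrm{Fix}(g).$$
If $f$ factors through $A$, then $\mathrm{Fix}(f)\le A$, so $f\approx0$. Compatibility with sums follows from Lemma 5.2(2). Lemma 4.3 now gives $\mathrm{id}\approx0$, which says that $K=A$.

Write $X=A\sqcup A'$. Any subobject $Z$ is a summand, so it equals $(Z\wedge A)\vee(Z\wedge A')$ by Lemma 5.2(1). Thus $Z\wedge A$ is the image of $Z$ under the projection onto $A$. Images preserve joins, so meets distribute over joins. Moreover $A'$ is a complement of $A$.

Finally, let the $A_i\le X$ be pairwise disjoint. The projection onto $A_i$ vanishes on $A_j$ for $j\ne i$. So $\coprod A_i\to X\to\prod A_i$ is the canonical mono, and $\coprod A_i\to X$ is mono. ∎

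Call a map *strict* if its kernel is zero. Monos are strict, and strict maps compose. We next construct the analogue of the two-element pointed set.

**Lemma 5.4.** *There is a Boolean object $\Omega$ that receives exactly one strict map from every Boolean object.*

*Proof.* Let $H$ be the Boolean part of $G$. Let $D\le H\times H$ be the complement of $(H\times0)\vee(0\times H)$.

The image of a map $\langle f,g\rangle\colon S\to H\times H$ meets $H\times0$ in the image of $\ker g$. This is zero iff $\ker g\le\ker f$. By symmetry, $\langle f,g\rangle$ factors through $D$ iff $\ker f=\ker g$.

So $D$ is an equivalence relation. By exactness, its quotient $t\colon H\to\Omega$ satisfies
$$tf=tg\quad\text{iff}\quad\ker f=\ker g.$$
Taking $g=0$ shows that $t$ is strict, so $\ker(tf)=\ker f$. Every map into $\Omega$ lifts along $t$, and is therefore determined by its kernel. This gives uniqueness.

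For existence, embed $X$ in a copower $\Gamma\cdot H$ and compose with $t\nabla$. The codiagonal $\nabla$ is strict by Lemma 5.1(2). ∎

**Proposition 5.5.** *Let $B$ be the algebra of subobjects of $\Omega$. Then $\mathcal P_{\mathrm{bool}}\simeq\mathsf{Sh}(B)_*$.*

*Proof.* Let $V\in B$. A strict map $V\to X$, followed by the strict map $X\to\Omega$, must be the inclusion of $V$. So strict maps out of $V$ are mono, and strict maps between elements of $B$ are inclusions.

Every Boolean object $X$ is a coproduct of elements of $B$. To see this, take a maximal disjoint family of non-zero subobjects of $X$ isomorphic to elements of $B$. Suppose that the complement $C$ of their join is non-zero. The strict map $C\to\Omega$ then has a non-zero image, which embeds in $C$ by choice. This contradicts maximality. So the join is $X$, and it is a coproduct by Proposition 5.3.

Define $F(X)(V)=\mathrm{Hom}(V,X)$, pointed by the zero maps. This is a sheaf on $B$, since disjoint joins are coproducts. For a family $U_i\in B$, the base point and the injections induce a map of pointed sheaves
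$$\varphi\colon 1\sqcup\coprod U_i\longrightarrow F\Big(\coprod U_i\Big),$$
where the coproduct on the left is taken in $\mathsf{Sh}(B)$. We show that $\varphi$ is invertible.

- Each summand on the left is a subobject of $1$, so $\varphi$ is mono on it. The images of different summands are disjoint, because no two of the maps $0,\iota_i$ agree on a non-zero $V$. Hence $\varphi$ is mono.
- Let $f\colon V\to\coprod U_i$. On the complement of $\ker f$, the map $f$ is strict and hence mono. By Lemma 5.2(1), this complement is a join of elements $V_i$ that $f$ maps into $U_i$. Each $V_i\to U_i$ is strict, hence an inclusion. So $f$ is locally $0$ or a restriction of some $\iota_i$, and $\varphi$ is epi.

Every pointed sheaf has the form $1\sqcup\coprod U_i$, so $F$ is essentially surjective. Via $\varphi$, pointed maps $F(\coprod U_i)\to F(X)$ correspond to elements of $\prod F(X)(U_i)=\mathrm{Hom}(\coprod U_i,X)$, with $F(f)$ corresponding to $f$. So $F$ is fully faithful. ∎

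This settles the case in which the bone equality holds everywhere.

**Theorem 5.6.** *Let $\mathcal C$ be a locally presentable exact category in which every object is well-supported, for instance a pointed one. Then $\mathcal C$ has choice iff*
$$\mathcal C\simeq\mathcal A\times\mathsf{Sh}(B)_*$$
*for a spectral category $\mathcal A$ and a complete Boolean algebra $B$.*

*Proof.* Such a product has choice by Example 2.3. Conversely, choice gives a section of the map from the initial object to $1$, so $\mathcal C$ is pointed. Now apply Propositions 4.4, 4.5 and 5.5. ∎

## 6. Forgetting the base point

Let $\mathcal C$ be any locally presentable exact category with choice. Its category of pointed objects $\mathcal P=1/\mathcal C$ is pointed, locally presentable and exact. Limits and regular epis in $\mathcal P$ are those of $\mathcal C$.

For $X\in\mathcal C$, let $\widehat X$ be the coproduct $1\sqcup X$ in $\mathcal C$, pointed by its first injection. If $X$ has a base point $x$, there is a pointed map $c=[x,\mathrm{id}]\colon\widehat X\to X$.

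**Lemma 6.1.** *$\mathcal P$ has choice.*

*Proof.* We first find a pointed section of $c$. Let $1$ be $\kappa$-presentable in $\mathcal C$, and let $w_i\colon X\to W$, for $i<\kappa$, be the wide pushout of $\kappa$ copies of $x$. Choose a section $s$ of the regular epi $q=[w_i]\colon\kappa\cdot X\to W$ in $\mathcal C$.

The point $sw_ix$ does not depend on $i$, and it factors through $J\cdot X$ with $|J|<\kappa$. Fix $i\notin J$. Let $h\colon\kappa\cdot X\to\widehat X$ be $\iota_2$ on the $i$-th copy and constant at $\iota_1$ on the others. By the choice of $i$, the map $\sigma=hsw_i$ is pointed.

We have $ch=kq$, where $k\colon W\to X$ is the identity on the $i$-th copy and constant at $x$ on the others. So $c\sigma=kw_i=\mathrm{id}$.

Now let $e\colon(Y,y)\to(X,x)$ be a regular epi, with a section $s_0$ in $\mathcal C$. Then $[y,s_0]\sigma$ is a pointed section of $e$. ∎

Put $T=\widehat 1$ and let $t\colon1\to T$ be its second injection. Each $X\in\mathcal C$ gives a pointed map $p=1\sqcup{!}\colon\widehat X\to T$. This defines a functor
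$$\Phi\colon\mathcal C^+\to\mathcal P/T.$$
By choice, the objects of $\mathcal C^+$ are exactly those that admit a base point. For $(X,x)\in\mathcal P$, put $j=1\sqcup x\colon T\to\widehat X$. The maps $p$, $c$ and $j$ are natural in $(X,x)$.

**Lemma 6.2.**

1. *The map $\langle p,c\rangle\colon\widehat X\to T\times X$ is mono, and $\langle p,c\rangle j=\langle\mathrm{id},0\rangle$.*
2. *The map $c$ is the cokernel of $j$ in $\mathcal P$.*
3. *For $X=T$, the diagonal of $T$ factors through $\langle p,c\rangle$.*
4. *The functor $\Phi$ is fully faithful.*

*Proof.* (1) The equation is immediate. Being mono does not depend on base points, so give $T$, $X$ and $\widehat X$ the base points $t$, $x$ and $\iota_2x$. Then $\widehat X$ is the coproduct of $T$ and $X$ in $\mathcal P$, with injections $j,\iota_2$ and projections $p,c$. Apply Corollary 3.2.

(2) A pointed map $[y,f]\colon\widehat X\to Y$ vanishes on $j$ iff $fx=y$. In that case it equals $fc$. The factorisation is unique because $c$ is epi.

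(3) The map $1\sqcup t\colon T\to\widehat T$ is a section of both $p$ and $c$.

(4) A morphism $\Phi Y\to\Phi X$ amounts to a map $z\colon Y\to\widehat X$ of $\mathcal C$ such that $pz$ is constant at $t$. Choose a base point of $X$. Then $z$ and $\iota_2cz$ have the same composites with $p$ and with $c$, so they are equal by (1). Thus $z$ factors through $\iota_2$, and uniquely so because $c\iota_2=\mathrm{id}$. ∎

It remains to compute the image of $\Phi$.

*Proof of Theorem 2.6.* Suppose first that each $\mathcal C_U$ has the stated form. The domain and codomain of a regular epi have the same support $U$, so it is an epi of $\mathcal C_U$. It splits by Lemma 2.5.

Conversely, suppose that $\mathcal C$ has choice. The slice $\mathcal C/U$ satisfies the same hypotheses, and $(\mathcal C/U)^+\simeq\mathcal C_U$. It therefore suffices to describe $\mathcal C^+$.

By Lemma 6.1 and Theorem 5.6, we may identify $\mathcal P$ with $\mathcal A\times\mathsf{Sh}(B)_*$. Write
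$$T=(M,\,E),\qquad E=1\sqcup V,\qquad X=(X_0,\,1\sqcup X_1),$$
where $V$ and $X_1$ are sheaves. We compute the two components of $\Phi X$.

*The linear component.* By Lemma 6.2(1,2), the linear component of $\widehat X$ is a subobject of $M\oplus X_0$ that contains $M\oplus0$ and projects onto $X_0$. So it is all of $M\oplus X_0$, and $p$ is the projection to $M$.

*The Boolean component.* We have $E\times(1\sqcup X_1)=E\sqcup(E\times X_1)$. By Lemma 6.2(1), the Boolean component of $\widehat X$ is $E\sqcup H_X$ for a subsheaf $H_X\le E\times X_1$, and $j$ is the first injection. The cokernel of $j$ is $1\sqcup H_X$. By Lemma 6.2(2), the projection $H_X\to X_1$ is therefore invertible. So $H_X$ is the graph of a map $\tau_X\colon X_1\to E$.

Let $\tau\colon1\to E$ be this map for the object $(0,1\sqcup1)$. Naturality along the map $X\to(0,1\sqcup1)$ induced by $X_1\to1$ shows that every $\tau_X$ is the composite of $X_1\to 1$ with $\tau$.

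By Lemma 6.2(3), $\tau_T$ is the injection $V\to1\sqcup V$. This mono factors through $1$, so $V$ is a subobject of $1$, and $\tau$ sends $V$ into the second summand. It sends the complement $\neg V$ into the first summand, because any subobject of $1$ with a map to $V$ lies below $V$.

Let $B_0$ and $B_1$ be the algebras of elements below $V$ and below $\neg V$, so that $\mathsf{Sh}(B)\simeq\mathsf{Sh}(B_0)\times\mathsf{Sh}(B_1)$. Taking the fibres over the summands $V$ and $1$ of $E$ gives an equivalence
$$\mathcal P/T\;\simeq\;\mathsf{Sh}(B_0)\times\mathsf{Sh}(B)_*\times\mathcal A/M.$$
By the computation above, this equivalence sends $\Phi X$ to
$$\big(\,V\sqcup(X_1\times V),\quad 1\sqcup(X_1\times\neg V),\quad M\oplus X_0\to M\,\big).$$

The three entries vary independently as $X$ ranges over $\mathcal P$. Up to isomorphism, the first ranges over $\mathsf{Sh}(B_0)^+$. The second ranges over the factor $\mathsf{Sh}(B_1)_*$ of $\mathsf{Sh}(B)_*$, and the third over $(\mathcal A/M)^+$. Since $\Phi$ is fully faithful,
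$$\mathcal C^+\simeq\big(\mathsf{Sh}(B_0)\times\mathsf{Sh}(B_1)_*\times\mathcal A/M\big)^+.\qquad∎$$

## 7. Varieties with choice

In this section a *variety* is one-sorted and finitary, with a signature of any size. It has choice iff all its algebras are projective.

The *clone of an object* $G$ has $\mathrm{Hom}(G,n\cdot G)$ as its set of $n$-ary operations, for $n\geq1$. The clone of the free algebra on one generator is the clone of term operations of the variety, and it determines the non-empty algebras. We need three families of clones.

- $\mathsf S_k$, for $k\ge1$, is the clone of a $k$-element set in $\mathsf{Set}$. It consists of the natural operations on $X^k$ for sets $X$, and is known as the $k$-th matrix power of the clone of sets.
- $\mathsf P_k$, for $k\geq 1$, is the clone of $1\sqcup k$ in $\mathsf{Set}_*$. It consists of the natural operations on $X^k$ for pointed sets $X$.
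- $\mathsf A(R,I)$, for a ring $R$ and a left ideal $I$, is the clone of $R\to R/I$ in $R\text{-}\mathsf{Mod}/(R/I)$. It consists of the operations $r_1x_1+\dots+r_nx_n$ with $r_1+\dots+r_n-1\in I$. The cases $I=R$ and $I=0$ give modules and affine modules.

**Theorem 7.1.** *Every algebra of a variety $\mathcal V$ is projective iff the clone of $\mathcal V$ is isomorphic to a finite product*
$$\mathsf S_{k_1}\times\dots\times\mathsf S_{k_m}\times\mathsf P_{l_1}\times\dots\times\mathsf P_{l_n}\times\mathsf A(R,I),$$
*where $m,n\ge 0$ and $R$ is a semisimple Artinian ring, possibly zero.*

*Proof.* Suppose that $\mathcal V$ has choice. Let $G$ be its free algebra on one generator, and use the notation of Section 6 with $\mathcal C=\mathcal V$. The object $\widehat G$ represents the underlying set functor of $\mathcal P$, so it is a finitely presentable generator. The same is then true of its components $J\in\mathcal A$ and $1\sqcup Y\in\mathsf{Sh}(B)_*$.

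The object $J$ is also projective, so $\mathcal A\simeq R\text{-}\mathsf{Mod}$ with $J$ corresponding to $R$. All short exact sequences split, so $R$ is semisimple. The linear component of $\Phi G$ is an epi $R\to M$, hence of the form $R\to R/I$.

Finite presentability of $1\sqcup Y$ implies that every partition of $Y$ into non-zero subsheaves is finite. So the complete Boolean algebra of subsheaves of $Y$ is finite. As $1\sqcup Y$ is a generator, $Y$ is well-supported, and $B$ embeds in this algebra. Therefore $\mathsf{Sh}(B_0)\simeq\mathsf{Set}^m$ and $\mathsf{Sh}(B_1)_*\simeq\mathsf{Set}_*^n$. The corresponding components of $\Phi G$ are finite non-empty sets and finite non-trivial pointed sets.

Non-empty coproducts of well-supported objects are well-supported, so they can be computed componentwise. The clone of $G$ is thus the product of the clones of its components, as required.

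Conversely, the displayed product is the clone of an evident object $G$ of the standard category
$$\mathcal D=\mathsf{Set}^m\times\mathsf{Set}_*^n\times R\text{-}\mathsf{Mod}/(R/I).$$
This object is well-supported and finitely presentable, and every object of $\mathcal D^+$ is a quotient of a copower of it.

Adjoin a strict initial object to $\mathcal D^+$. The result is complete, cocomplete and exact: a limit is computed in $\mathcal D$, and is replaced by the new object if it is not well-supported. In this category $G$ is a finitely presentable, regular projective, regular generator. By Lawvere's characterisation of varieties [L], the category is a variety in which $G$ is free on one generator. Hence $\mathcal V^+\simeq\mathcal D^+$, and surjections split by Lemma 2.5. ∎

Theorem 2.6 applies equally to operations of infinite arity. We use this to extend Givant's theorem. Call a monad on $\mathsf{Set}$ *non-trivial* if it has an algebra with at least two elements.

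**Theorem 7.2.** *Let $\mathcal C$ be the category of algebras of a non-trivial monad with rank on $\mathsf{Set}$, and let $G$ be free on one generator. If every algebra is free, then $(\mathcal C^+,G)$ is equivalent to one of*
$$(\mathsf{Set}^+,1),\qquad(\mathsf{Set}_*,1\sqcup1),\qquad(\mathcal A,M),\qquad((\mathcal A/M)^+,\mathrm{id}_M),$$
*where $\mathcal A$ is a spectral category all of whose objects are copowers of $M\ne0$. Each such pair arises from a monad with rank whose algebras are all free.*

*Proof.* Free algebras are projective, so $\mathcal C$ has choice. The terminal algebra is free on some set.

- Suppose that this set is empty. Then $\mathcal C$ is pointed, and $\mathcal C\simeq\mathcal A\times\mathsf{Sh}(B)_*$. Any two non-zero copowers of $G$ have a non-zero map between them, so $\mathcal C$ is not a product of two non-trivial categories. Hence $\mathcal C$ is $\mathcal A$ or $\mathsf{Set}_*$. In the latter case $1\sqcup1$ is a copower of $G$, so it is $G$.
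- Suppose that the set is non-empty. Then $G$ is a retract of $1$, so every algebra is a copower $I\cdot1$. If $I\cdot1$ is terminal in a direct factor of $\mathcal C^+$ for some $|I|\ge2$, then each object of that factor has only one point. All non-empty copowers of $1$ are then terminal there, and the factor is trivial. Consequently $\mathsf{Sh}(B_1)_*$ is trivial. Moreover, $\mathcal C^+$ cannot be a product of two non-trivial factors, since an object that is terminal in exactly one of them would not be a copower of $1$. So $\mathcal C^+$ is $\mathsf{Set}^+$ or $(\mathcal A/M)^+$. In the latter case each object of $\mathcal A$ is the kernel of a codiagonal $I\cdot M\to M$, and hence a copower of $M$.

Conversely, take one of the listed pairs, and adjoin a strict initial object in the first and last cases. The result is an exact category in which $G$ is presentable and regular projective, and every object is a copower of $G$. By the infinitary version of Lawvere's theorem [Li], $\mathrm{Hom}(G,-)$ is monadic. ∎

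**Example 7.3.** The object $M$ need not be simple, so the list is strictly longer than Givant's.

Let $Q$ be the maximal right ring of quotients of a domain $D$ that is not right Ore, such as the free algebra $k\langle x,y\rangle$. It is von Neumann regular and right self-injective, and is not a division ring. By [GO], it is the endomorphism ring of a generator $M$ of a spectral category.

A non-zero summand $eQ$ contains some $0\ne a\in D$. Since $D$ is a domain and is essential in $Q$, the right annihilator of $a$ is zero, so $aQ\cong Q$. Injective modules that embed in each other are isomorphic [Bu], so $eQ\cong Q$. Thus every non-zero subobject of $M$ is isomorphic to $M$. Every object of a spectral category is a direct sum of subobjects of a generator, so here every object is a copower of $M$.

## 8. Related work

The formulation of choice for cartesian bicategories, and its connection with $\mathsf{Span}^{\sim}$, are due to Bonchi, Seeber and Sobociński [BSS]. Combined with the last corollary of their paper, Theorem 2.6 identifies the locally presentable exact categories for which $\mathsf{Span}^{\sim}\mathcal C\cong\mathsf{Rel}(\mathcal C)$, and Theorem 7.1 lists the varieties among them. In a different direction, Kornell [Ko] characterises the category of sets and relations by axioms for dagger categories.

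The factors in Definition 2.4 are classical [J, GO]. Our contribution is that nothing else occurs and that the factors cannot interact. In the additive case, Positselski and Šťovíček [PS2] proved that a split abelian category is Grothendieck, and even semisimple, if it is topologically agreeable. Corollary 4.6 obtains the Grothendieck property from local presentability, using their criterion [PS1] for the final step.

In universal algebra, Givant [G] showed that the varieties whose algebras are all free are those of sets, pointed sets, vector spaces and affine spaces. See also Palyutin [P] and the thesis of Woolf [W]. Kearnes, Kiss and Szendrei [KKS] reach the same list assuming freeness only for finitely generated algebras. Theorem 7.1 weakens Givant's hypothesis in another way, from free to projective. Hart, Starchenko and Valeriote [HSV] decompose superstable varieties into an affine and a combinatorial factor by model-theoretic methods. Theirs is the closest precedent known to us for Proposition 4.4. None of these results is used in our proofs.

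Several of our tools adapt familiar ideas. Proposition 3.5 and Lemma 6.1 follow Diaconescu [D] in splitting the quotient onto an amalgam, with many copies in place of two. The partial sums of Definition 3.3 are in the style of Arbib and Manes [AM]. Extracting structure from the projectivity of large powers, as in Lemma 3.1, goes back to Chase [C] in module theory, and the $\Delta$-system argument is a standard way of finding indiscernibles in free algebras.

## References

[AM] M. A. Arbib and E. G. Manes. Partially additive categories and flow-diagram semantics. *J. Algebra* 62, 1980.

[AR] J. Adámek and J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.

[B] M. Barr. Exact categories. In *Exact Categories and Categories of Sheaves*, Lecture Notes in Math. 236. Springer, 1971.

[BSS] F. Bonchi, J. Seeber and P. Sobociński. Cartesian bicategories with choice. arXiv preprint, March 2020.

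[Bu] R. T. Bumby. Modules which are isomorphic to submodules of each other. *Arch. Math.* 16, 1965.

[C] S. U. Chase. Direct products of modules. *Trans. Amer. Math. Soc.* 97, 1960.

[CW] A. Carboni and R. F. C. Walters. Cartesian bicategories I. *J. Pure Appl. Algebra* 49, 1987.

[D] R. Diaconescu. Axiom of choice and complementation. *Proc. Amer. Math. Soc.* 51, 1975.

[G] S. Givant. Universal Horn classes categorical or free in power. *Ann. Math. Logic* 15, 1978.

[GO] P. Gabriel and U. Oberst. Spektralkategorien und reguläre Ringe im von-Neumannschen Sinn. *Math. Z.* 92, 1966.

[HSV] B. Hart, S. Starchenko and M. Valeriote. Vaught's conjecture for varieties. *Trans. Amer. Math. Soc.* 342, 1994.

[J] P. T. Johnstone. *Topos Theory*. Academic Press, 1977.

[KKS] K. A. Kearnes, E. W. Kiss and Á. Szendrei. Varieties whose finitely generated members are free. *Algebra Universalis* 79, 2018. arXiv:1508.03807.

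[Ko] A. Kornell. Axioms for the category of sets and relations. arXiv:2302.14153.

[Ku] K. Kunen. *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.

[L] F. W. Lawvere. *Functorial Semantics of Algebraic Theories*. PhD thesis, Columbia University, 1963.

[Li] F. E. J. Linton. Some aspects of equational categories. In *Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)*. Springer, 1966.

[P] E. A. Palyutin. The description of categorical quasivarieties. *Algebra and Logic* 14, 1975.

[PS1] L. Positselski and J. Šťovíček. Exactness of direct limits for abelian categories with an injective cogenerator. *J. Pure Appl. Algebra* 223, 2019. arXiv:1805.05156.

[PS2] L. Positselski and J. Šťovíček. Topologically semisimple and topologically perfect topological rings. *Publ. Mat.* 66, 2022. arXiv:1909.12203.

[W] M. Woolf. *Algebraic Theories All of Whose Algebras Are Free*. MSc by Research thesis, University of Edinburgh, 2025.
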